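\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A toric slice for canonical blow-ups]{A toric slice for the canonical blow-ups of Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fang's theorems on the canonical blow-ups $\T_{s,p,n}$ of Grassmann manifolds. The variety $\T_{s,p,n}$ is homeward, and it is on a roll exactly when $n=2s$ or $n=2p$. Its anti-canonical bundle is nef and big, and is ample exactly in rank at most two. Its divisor $\M_{s,p,n}$ is Fano. The proof uses a single open set, which is the product of an affine space and the standard toric family of chains of projective lines.
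\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0<p<n$ and $0<s<n$, and put $m=n-s$. Write $\C^n=V_1\oplus V_2$, where $V_1$ is spanned by the first $s$ basis vectors and $V_2$ by the last $m$. The group $G=GL(V_1)\times GL(V_2)$ acts from the right on the Grassmann manifold $X=G(p,n)$ of $p$-planes in $\C^n$. The Pl\"ucker space splits into irreducible $G$-modules,
\[
\textstyle\bigwedge^p\C^n=\bigoplus_k W_k,\qquad W_k=\bigwedge^{p-k}V_1\otimes\bigwedge^kV_2 .
\]
Let $\Pi$ be the product of the spaces $\PP(W_k)$ with $W_k\neq0$. Taking the components of the Pl\"ucker vector gives an equivariant rational map $X\dashrightarrow\Pi$.

\begin{definition}[\cite{F1}]
The \emph{canonical blow-up} $\T=\T_{s,p,n}\subset X\times\Pi$ is the closure of the graph of this map. Its \emph{rank} is $r=\min\{s,n-s,p,n-p\}$. We write $R:\T\to X$ and $\pi:\T\to\Q:=\pi(\T)\subset\Pi$ for the two projections.
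\end{definition}

Let $\lambda\in\C^*$ act by scaling $V_2$. The component of the fixed locus in $\T$ which contains the limit of a general point as $\lambda\to0$ (resp.\ $\lambda\to\infty$) is the \emph{source} (resp.\ the \emph{sink}). The source is denoted by $\M=\M_{s,p,n}$.

\begin{definition}[\cite{F1}]\label{def:home}
Consider a smooth complete $G$-variety with an open orbit whose complement, the \emph{boundary}, is a simple normal crossing divisor. A \emph{stratum} is the set of points lying on prescribed boundary components and on no others. Assume that each non-empty stratum is one orbit, so that all orbit closures are smooth.
\begin{enumerate}[label={\rm(\Alph*)}]
\item The variety is \emph{wonderful} if its boundary components have a common point.
\item It is \emph{homeward} if it admits a flat equivariant retraction onto a $G$-stable wonderful subvariety, called a \emph{home}, whose boundary components are the images of the ambient boundary components, the home itself being discarded.
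\item A homeward variety is \emph{on a roll} if each home is moved by some automorphism.
\end{enumerate}
\end{definition}

The orbit structure of $\T$ is as follows.

\begin{proposition}\label{structure}
The varieties $\T$ and $\Q$ are smooth. The group $G$ has an open orbit in $\T$, whose complement is a simple normal crossing divisor $D=\sum_{i=1}^r(D_i^-+D_i^+)$ with $2r$ components. Moreover:
\begin{enumerate}[label={\rm(\Alph*)}]
\item $D_1^-=\M$ is the source and $D_1^+$ is the sink. If $p\le s$, then $\M=R^{-1}(G(p,s))$ as schemes, where $G(p,s)=\{L\subset V_1\}$.
\item The stratum given by the $D_i^-$, $i\in I^-$, and the $D_i^+$, $i\in I^+$, is a single orbit if $\min I^-+\min I^+\ge r+2$, and is empty otherwise. Here $\min\emptyset=+\infty$.
\item $\pi$ is flat and restricts to isomorphisms $D_1^\pm\to\Q$. Hence $\mathcal P=(\pi|_{\M})^{-1}\circ\pi$ is a flat equivariant retraction of $\T$ onto $\M$.
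\item $\M$ is wonderful, with boundary components $\mathcal P(D_i^-)=\mathcal P(D^+_{r+2-i})$, $2\le i\le r$.
\end{enumerate}
\end{proposition}

We shall prove the three theorems of \cite{F1}. The first one is given a slightly more precise form.

\begin{theorem}\label{roll}
$\T_{s,p,n}$ is homeward, and it is on a roll if and only if $n=2s$ or $n=2p$. More precisely, it has exactly two homes, $D_1^-$ and $D_1^+$, and the following holds.
\begin{enumerate}[label={\rm(\Alph*)}]
\item If $n=2s$ or $n=2p$, an involution of $\T$ exchanges $D_i^-$ and $D_i^+$ for all $i$.
\item If $n\ge3$ and $s,p\in\{1,n-1\}$, then $\T$ is the blow-up of $\PP^{n-1}$ at a point. One home is the exceptional divisor, which every automorphism preserves. The other is a hyperplane, which can be moved.
\item In all other cases every automorphism of $\T$ preserves each $D_i^\pm$.
\end{enumerate}
\end{theorem}

\begin{remark}
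The definition of ``on a roll'' in \cite{F1} does not say whether one home or every home is to be moved. The two readings agree outside case (B). In case (B) the stated criterion requires the reading of Definition \ref{def:home}.
\end{remark}

\begin{theorem}\label{mfano}
$\M_{s,p,n}$ is Fano. In fact $-K_{\M}$ is very ample.
\end{theorem}

\begin{theorem}\label{fano}
$-K_{\T}$ is globally generated, hence nef, and it is big. It is ample if and only if $r\le2$.
\end{theorem}

The space $\M_{p,p,n}$ is the variety of complete collineations; see Vainsencher \cite{Va} and Thaddeus \cite{Th}. De Concini and Procesi \cite{DP} treated $\M_{p,p,2p}$, and $\T_{p,p,2p}$ is the compactification of $GL_p$ constructed by Kausz \cite{Ka}. In general the above results are due to Fang \cite{F1}. Revised proofs were given by Fang and Wu \cite{FW} for Proposition \ref{structure}, which they establish over $\mathbb Z$, and by Fang \cite{F2} for positivity and automorphisms. These proofs construct an atlas indexed by sequences of pivots, and show that it covers $\T$ by following an iterated blow-up. Positivity is then checked on a list of all torus-invariant curves, using Brion's description of the effective cycles on a spherical variety, and automorphisms are analysed on the extremal rays of the effective cone. A different approach to $\M$, as a Chow quotient, is developed in \cite{ORSW,OS}. It yields smoothness, the boundary, the nef cone and the anti-canonical class for a wider family of $\C^*$-actions, by means of deformation theory and variation of GIT.

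Our argument has three steps. First, one Gaussian decomposition, with no choice of pivots, identifies an open subset of $\T$ with the product of an affine space and a toric variety $S$. Its translates cover $\T$ because the $W_k$ are irreducible. Second, the divisors of two characters of $S$ exhibit $-K_\T$ as a sum of three base point free classes, so no list of curves is needed. Third, apart from the blow-up of $\PP^{n-1}$ at a point, the boundary components are exactly the prime divisors which do not move, and their incidence graph has only one non-trivial symmetry.

The first step adapts the big cell argument of \cite{DP}, which is the prototype of the local structure theorem \cite{BLV}. The variety $S$ is the familiar family of chains of lines underlying expanded degenerations \cite{Li}, and chains of lines were related to Kausz's space by Martens and Thaddeus \cite{MT}. The two formulas of Lemma \ref{classes} occur in \cite{F1}, the second being an instance of Brion's formula \cite{Br}. The two involutions, and the use of the invariance of $K_\T$ to restrict automorphisms, also come from \cite{F1}. Everything we need is proved below from elementary facts on toric varieties \cite{Fu} and on representations of $GL_n$. The one exception is Corollary \ref{aut}, which uses a theorem of Chow and is not needed for the three theorems.

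Section \ref{sec:slice} constructs the slice, and Section \ref{sec:orbits} deduces Proposition \ref{structure}. Theorems \ref{mfano} and \ref{fano} are proved in Section \ref{sec:positive}, and Theorem \ref{roll} in Section \ref{sec:sym}.

\section{A toric slice of \texorpdfstring{$\T_{s,p,n}$}{T}}\label{sec:slice}

\subsection{Normalization of the parameters}\label{sec:normal}
Interchanging $V_1$ and $V_2$ gives an isomorphism $\T_{s,p,n}\cong\T_{n-s,p,n}$. The map $L\mapsto L^\perp$, for the standard bilinear form, gives $\T_{s,p,n}\cong\T_{s,n-p,n}$, because the Pl\"ucker coordinates of $L^\perp$ are up to sign those of $L$ on the complementary columns. Both maps respect $\pi$ and the group actions, up to an isomorphism of the groups. Both invert the $\C^*$-action, and so exchange source and sink. Since we shall see that source and sink are isomorphic, we may assume from now on that
\[
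2p\le n\le2s .
\]
(The last claim of Proposition \ref{structure}(A) will be proved for all $p\le s$, since Sections \ref{sec:slice} and \ref{sec:orbits} use only this inequality.) Then $r=\min\{p,m\}$, and $W_k\ne0$ exactly for $0\le k\le r$. Put
\[
\alpha=s-p,\qquad \beta=|p-m|=p+m-2r .
\]
We have $\alpha\ge\beta$, with equality if and only if $n=2s$ or $n=2p$. If $\alpha=0$ then $\PP(W_0)$ is a point, and if $\beta=0$ then $\PP(W_r)$ is a point.

\subsection{Chains of lines}\label{sec:chain}
Let $S\subset(\PP^1)^r\times\A^{r-1}$ be the closure of the graph of
\[
(\C^*)^r\ni t\longmapsto q=(q_1,\dots,q_{r-1}),\qquad q_k=t_{k+1}/t_k .
\]
It is acted on by the torus $(\C^*)^r$. On $S$, if $t_k\neq\infty$ then $t_{k+1}=q_kt_k\ne\infty$. Hence $S$ is covered by the open sets
\[
S_l=\{t_1,\dots,t_l\ne0,\ \ t_{l+1},\dots,t_r\ne\infty\},\qquad 0\le l\le r .
\]
On $S_l$ consider the $r$ regular functions
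\[
(z_1,\dots,z_r)=(q_1,\dots,q_{l-1},\,t_l^{-1},\,t_{l+1},\,q_{l+1},\dots,q_{r-1}).
\]
For $l=0$ this list starts at $t_1$, and for $l=r$ it ends at $t_r^{-1}$. The other ambient coordinates are monomials in these:
\begin{equation}\label{monomials}
t_k^{-1}=z_k\cdots z_l\ \ (k\le l),\qquad t_k=z_{l+1}\cdots z_k\ \ (k>l),\qquad q_l=z_lz_{l+1}\ \ (0<l<r).
\end{equation}
So $z$ is an isomorphism $S_l\cong\A^r$, and $S$ is a smooth toric variety.

An invariant prime divisor of $S$ is determined by the orders of $t_1,\dots,t_r$ along it. By \eqref{monomials} there are therefore $2r$ of them, which we label $d_i^\pm$ so that
\begin{equation}\label{labels}
\{z_i=0\}\subset S_l\quad\text{is the trace of}\quad
\begin{cases}d_i^-&\text{if } i>l,\\ d^+_{r+1-i}&\text{if } i\le l.\end{cases}
\end{equation}
Then
\begin{equation}\label{divt}
\dv t_k=\sum_{i\le k}d_i^--\sum_{i\le r+1-k}d_i^+,\qquad \dv q_k=d^-_{k+1}+d^+_{r+1-k}.
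\end{equation}

\subsection{The product decomposition}
For $0\le k\le r$ let $f_k\in W_k^*$ be the Pl\"ucker coordinate on the $p$ consecutive columns $s-p+k+1,\dots,s+k$. Let $\Pi^\circ\subset\Pi$ be the affine space on which no $f_k$ vanishes, and put
\[
\Q^\circ=\Q\cap\Pi^\circ,\qquad \T^\circ=\pi^{-1}(\Q^\circ).
\]

\begin{lemma}\label{cover}
The $G$-translates of $\Q^\circ$ cover $\Q$, and those of $\T^\circ$ cover $\T$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cover}]
Let $0\ne w_k\in W_k$ for $0\le k\le r$. As $W_k$ is irreducible, the function $g\mapsto f_k(w_kg)$ is not identically zero. As $G$ is an irreducible variety, neither is the product of these functions.
\end{proof}

A plane with $f_0\ne0$ is the row space of a unique matrix $(Y\mid I_p\mid Z)$, where $Y$ has size $p\times(s-p)$ and $Z$ has size $p\times m$. Up to sign, the entries of $Y$ are coordinates on $W_0$, and the $k\times k$ minors of $Z$ are coordinates on $W_k$. We choose signs so that $f_k/f_0$ is the leading principal $k\times k$ minor of $Z$.

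Let $\Delta(t)$ be the $p\times m$ matrix with diagonal entries $t_1,\dots,t_r$ and zeros elsewhere, and let $x(t)$ be the row space of $(0\mid I_p\mid\Delta(t))$. The map $x$ extends to a closed embedding $(\PP^1)^r\to X$, in which the $i$-th row becomes the basis vector $e_{s+i}$ when $t_i=\infty$. For $t\in(\C^*)^r$, the non-zero coordinates of $x(t)$ in $W_k$ are $\pm t_{j_1}\cdots t_{j_k}$ with $j_1<\dots<j_k$, and $f_k=t_1\cdots t_k$. Since $j_a\ge a$, each ratio $t_{j_1}\cdots t_{j_k}/f_k$ is a monomial in $q_1,\dots,q_{r-1}$, and $q_k$ itself occurs among these ratios. Thus $x(t)$ maps to $w(q)\in\Pi^\circ$ for a closed embedding $w:\A^{r-1}\to\Pi^\circ$. Through $x\times w$ and $w$ we regard
\[
S\subset\T^\circ,\qquad \A^{r-1}\subset\Q^\circ
\]
as closed subvarieties. The restriction of $\pi$ to $S$ is $q$.

Let $U$ be the affine space of triples $(Y,A,C)$ of the following kind. The matrix $Y$ is as above; $A$ is a lower unitriangular $p\times p$ matrix which differs from the identity only in its first $r$ columns; and $C$ is an upper unitriangular $m\times m$ matrix which differs from the identity only in its first $r$ rows. We identify such a triple with
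\[
g=\left(\begin{pmatrix}I_{s-p}&0\\A^{-1}Y&A^{-1}\end{pmatrix},\ C\right)\in G .
\]
Then
\begin{equation}\label{gauss}
x(t)\,g=\text{the row space of }\ (Y\mid I_p\mid A\,\Delta(t)\,C).
\end{equation}

\begin{lemma}\label{slice}
The action of $G$ gives isomorphisms $S\times U\to\T^\circ$ and $\A^{r-1}\times U\to\Q^\circ$. Under them $\pi$ becomes $q\times\mathrm{id}_U$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{slice}]
An element $g\in U$ is lower unitriangular on $V_1$ and upper unitriangular on $V_2$. It therefore acts by unitriangular column operations on the columns defining $f_k$. So $g$ fixes every $f_k$, and preserves $\T^\circ$ and $\Q^\circ$.

Let $X^\circ=\{f_0\cdots f_r\ne0\}\subset X$, which is also a dense open subset of $\T^\circ$. On $X^\circ$, Gaussian elimination writes $Z=A\Delta(t)C$ in a unique way. Explicitly, $t_k=f_k/f_{k-1}$ and
\[
A_{ik}=\frac{\det Z_{\{1,\dots,k-1,i\},\{1,\dots,k\}}}{\det Z_{\{1,\dots,k\},\{1,\dots,k\}}},\qquad
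C_{kj}=\frac{\det Z_{\{1,\dots,k\},\{1,\dots,k-1,j\}}}{\det Z_{\{1,\dots,k\},\{1,\dots,k\}}}\qquad(i,j>k).
\]
By \eqref{gauss}, the action maps $(\C^*)^r\times U$ isomorphically onto $X^\circ$.

The essential point is that each free entry of $Y$, $A$ or $C$ is a coordinate on some $W_k$ divided by $f_k$, \emph{with the same $k$}. So these entries define a morphism $u:\Pi^\circ\to U$. Consider the morphism
\[
\T^\circ\longrightarrow\T^\circ\times U,\qquad y\longmapsto\big(y\,u(\pi(y))^{-1},\ u(\pi(y))\big).
\]
It sends $X^\circ$ into the closed subvariety $S\times U$, so it takes all its values there. It is inverse to the action map on dense open sets, hence everywhere. In the same way $y\mapsto(y\,u(y)^{-1},u(y))$ is inverse to $\A^{r-1}\times U\to\Q^\circ$, because $\pi(X^\circ)$ is dense in $\Q^\circ$. The last assertion is the equivariance of $\pi$.
\end{proof}

\section{The orbits and the flat map onto \texorpdfstring{$\M_{s,p,n}$}{M}}\label{sec:orbits}

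\begin{proof}[Proof of Proposition \ref{structure}]
By Lemmas \ref{cover} and \ref{slice}, $\T$ and $\Q$ are smooth.

Let $X^*\subset X$ be the $G$-stable open set on which all the components in $W_0,\dots,W_r$ are non-zero. The map $R$ is an isomorphism over $X^*$. Put $D=\T\setminus R^{-1}(X^*)$. The component of $x(t)$ in $W_0$ vanishes if some $t_i=\infty$, and its component in $W_r$ vanishes if some $t_i=0$. Hence $D\cap S$ is the toric boundary, and
\[
D\cap\T^\circ=\textstyle\bigcup_{i,\pm}d_i^\pm\times U .
\]
Since $G$ is connected, each irreducible component of $D$ is $G$-stable, and so meets $\T^\circ$. The components are therefore the closures $D_i^\pm$ of $d_i^\pm\times U$. By Lemma \ref{cover} they are smooth and cross normally.

(B) A stratum of $(\T,D)$ is $G$-stable. If it is non-empty, it meets $\T^\circ$ in the product of $U$ and one torus orbit of $S$. This product lies in a single $G$-orbit, because the diagonal matrices in $G$ act on $S$ through the whole torus. As every $G$-orbit meets $\T^\circ$, the stratum is one orbit. In particular $\T\setminus D$ is an open orbit. By \eqref{labels}, the stratum of $(I^-,I^+)$ is non-empty if and only if some $l\in\{0,\dots,r\}$ satisfies $r+1-\min I^+\le l<\min I^-$. This is the stated inequality.

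(C) By Lemmas \ref{cover} and \ref{slice} it suffices to consider $q:S\to\A^{r-1}$. On $S_0$ this map forgets $z_1$, on $S_r$ it forgets $z_r$, and on any other $S_l$ it replaces the pair $z_l,z_{l+1}$ by its product. So it is flat. The divisors $d_1^-=\{z_1=0\}\subset S_0$ and $d_1^+=\{z_r=0\}\subset S_r$ map isomorphically onto $\A^{r-1}$.

(D) By (B), $D_1^-$ misses every $D_j^+$, and it is wonderful with boundary components $D_1^-\cap D_i^-$, $2\le i\le r$. The description of $q$ shows that $d_1^-\cap d_i^-$, $d_i^-$ and $d^+_{r+2-i}$ all have the image $\{q_{i-1}=0\}$. This gives (D), once we know that $D_1^-=\M$.

(A) The group $\C^*$ acts trivially on $\Pi$, so by (C) it fixes $D_1^\pm$ pointwise. It commutes with $G$, and it multiplies $z_1$ by $\lambda$ on $S_0$ and $z_r$ by $\lambda^{-1}$ on $S_r$. Hence $D_1^-$ is the source and $D_1^+$ is the sink. Finally, the $G$-stable subscheme $R^{-1}(G(p,s))$ meets $S$ in $\{t_1=\dots=t_r=0\}$, which is the reduced divisor $d_1^-$ by \eqref{monomials}.
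\end{proof}

\section{Positivity of the anti-canonical bundles}\label{sec:positive}

Let $H_k$ be the pull-back to $\T$ of the hyperplane class of $\PP(W_k)$. It is base point free. Put $a_0=\alpha+1$, $a_r=\beta+1$, and $a_k=2$ for $0<k<r$, so that $\sum a_k=n$.

\begin{lemma}\label{classes}
In $\operatorname{Pic}\T$ we have
\begin{align}
H_k-H_{k-1}&=\sum_{i\le r+1-k}D_i^+-\sum_{i\le k}D_i^-\qquad(1\le k\le r),\label{relation}\\
-K_\T&=D+\sum_{k=0}^ra_kH_k .\label{canonical}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{classes}]
Let $B_k$ be the divisor of $f_k$, viewed as a section of $H_k$. It is disjoint from $\T^\circ$, so it contains no component of $D$. On $\T\setminus D=X^*$ it is the divisor of the Pl\"ucker coordinate $f_k$. Hence $t_k=f_k/f_{k-1}$ has divisor $B_k-B_{k-1}$ on $\T\setminus D$, and its orders along $D$ are given by \eqref{divt}. This proves \eqref{relation}.

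Let $\nu$ be the standard volume form on the affine space $U$, and consider the rational form
\[
\omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\wedge\nu .
\]
By \eqref{monomials} it has a simple pole along every component of $D$. In $Z=A\Delta(t)C$, the entries $Z_{kk}$, $Z_{ik}$, $Z_{kj}$ with $i,j>k$ are equal to $t_k$, $A_{ik}t_k$, $t_kC_{kj}$, up to terms which involve only the first $k-1$ columns of $A$, rows of $C$ and entries of $t$. The Jacobian is therefore triangular, and
\[
dY\wedge dZ=\pm\prod_{k=1}^rt_k^{\,p+m+1-2k}\cdot\omega .
\]
Since $K_X=\mathcal O(-n)$, the volume form $dY\wedge dZ$ of the affine chart $\{f_0\ne0\}$ has divisor $-nB_0$ on $X^*$. So on $X^*$
\[
\dv\omega=-nB_0-\sum_{k=1}^r(p+m+1-2k)(B_k-B_{k-1})=-\sum_{k=0}^ra_kB_k .
\]
This proves \eqref{canonical}.
\end{proof}

Write $D^\pm=\sum_iD_i^\pm$. The cases $k=1$ and $k=r$ of \eqref{relation} read
\begin{equation}\label{moving}
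H_0+D^+=H_1+D_1^-,\qquad H_r+D^-=H_{r-1}+D_1^+ .
\end{equation}
By Proposition \ref{structure}(B) we have $D^+\cap D_1^-=D^-\cap D_1^+=\emptyset$. Hence \emph{both classes in \eqref{moving} are base point free}. Now \eqref{canonical} becomes
\begin{equation}\label{sum}
-K_\T=(H_1+D_1^-)+(H_{r-1}+D_1^+)+N,\qquad N:=\alpha H_0+2\sum_{0<k<r}H_k+\beta H_r .
\end{equation}
In $N$, every factor of $\Pi$ which is not a point has a positive coefficient. So $N$ is the pull-back of a very ample class on $\Q$.

\begin{proof}[Proof of Theorem \ref{mfano}]
By adjunction, and since $D_1^+$ misses $\M=D_1^-$, equation \eqref{sum} gives $-K_\M=(N+H_1+H_{r-1})|_\M$. This is very ample, because $\pi|_\M$ is an isomorphism onto $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
The three summands in \eqref{sum} are base point free, so $-K_\T$ is too. Let $c$ be an irreducible complete curve with $-K_\T\cdot c=0$. Then $N\cdot c=0$, so $\pi(c)$ is a point, and \eqref{sum} gives $(D_1^-+D_1^+)\cdot c=0$. Neither section $D_1^\pm$ contains $c$, so $c$ misses both.

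After a translation by $G$ we may assume that $c\subset S$, with $q$ constant on $c$. By \eqref{divt}, $t_1$ has no zero on $c$ and $t_r$ has no pole on $c$. So both are constant on $c$. This is impossible if $r\le2$. It is also impossible if $c$ meets the open orbit, for then all $t_k=t_1q_1\cdots q_{k-1}$ would be constant. Hence the morphism defined by $|-K_\T|$ is generically finite, and it is finite if $r\le2$. Thus $-K_\T$ is big, and it is ample if $r\le2$.

If $r\ge3$, consider the closure of the $z_2$-axis of $S_1$, namely
\[
\{q=0,\ t=(\infty,\tau,0,\dots,0):\tau\in\PP^1\}.
\]
It is contracted by $\pi$ and misses $D_1^\pm$. By \eqref{sum}, $-K_\T$ has degree zero on it, and so is not ample.
\end{proof}

\section{The homes and the symmetries of \texorpdfstring{$\T_{s,p,n}$}{T}}\label{sec:sym}

\subsection{The homes}

\begin{lemma}\label{homes}
$\T$ is homeward, and its homes are $D_1^-$ and $D_1^+$.
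\end{lemma}

\begin{proof}[Proof of Lemma \ref{homes}]
Both divisors are homes by Proposition \ref{structure}. For the converse, consider the point $L=x(1,\dots,1)$ of the open orbit. Let $F_i$ be the projection of $L$ to $V_i$, and put $F_0=L\cap V_1$. Then $L$ identifies $F_1/F_0$ with $F_2\cong\C^r$. The stabilizer $\Gamma\subset G$ of $L$ contains the unipotent radical of the parabolic subgroup preserving $F_0$, $F_1$ and $F_2$. It also contains a copy of $SL_r$ acting on $F_1/F_0$ and $F_2$ simultaneously. The invariants of the radical in $W_k$ are
\[
\textstyle\det F_0\otimes\bigwedge^{r-k}(F_1/F_0)\otimes\bigwedge^kF_2,
\]
which is $\operatorname{End}(\bigwedge^k\C^r)$ as an $SL_r$-module. By Schur's lemma, $\Gamma$ fixes only one point of $\PP(W_k)$.

It follows that every equivariant morphism $\rho:\T\to\T$ satisfies $\pi(\rho(L))=\pi(L)$, and hence $\pi\circ\rho=\pi$. So a home is an orbit closure which maps onto $\Q$. By Proposition \ref{structure} it is $D_1^-$, $D_1^+$ or $\T$. But $\T$ is not wonderful, because $D_1^-\cap D_1^+=\emptyset$.
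\end{proof}

\subsection{The action of automorphisms on the boundary}
The images $R(D_1^-)$ and $R(D_1^+)$ are the $G$-orbits of $x(0,\dots,0)$ and $x(\infty,\dots,\infty)$. That is,
\begin{equation}\label{images}
R(D_1^-)=\{L\subset V_1\},\qquad
R(D_1^+)=\begin{cases}\{L\subset V_2\}&\text{if }p\le m,\\ \{L\supset V_2\}&\text{if }p\ge m.\end{cases}
\end{equation}
The first has codimension $pm$ in $X$. The second has codimension $ps$ or $m(n-p)$, which is at least $pm$.

Call a prime divisor $E\subset\T$ \emph{rigid} if $h^0(\mathcal O_\T(E))=1$. An $R$-exceptional prime divisor is rigid, since a rational function on $X$ without poles in codimension one is constant.

\begin{lemma}\label{rigid}
Every rigid prime divisor is a component of $D$. If $pm\ge2$, every component of $D$ is rigid, and so every automorphism of $\T$ preserves $D$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rigid}]
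As $\T$ is smooth, projective and rational, $\operatorname{Pic}\T$ is discrete, and the connected group $G$ acts trivially on it. So a rigid divisor is $G$-stable, and lies in $D$.

If $pm\ge2$, the divisors $D_1^\pm$ are $R$-exceptional by \eqref{images}. The other components come in pairs $\{E,E'\}=\{D^-_{k+1},D^+_{r+1-k}\}$ with $0<k<r$, and \eqref{relation} gives $E+E'=2H_k-H_{k-1}-H_{k+1}$. On $S_k$ the two divisors are the branches of $q_k=z_kz_{k+1}=0$. So $E\cap S_k$ is covered by affine lines on which $q$ is constant and which cross $E'$. The closure $c$ of such a line satisfies $E\cdot c=-E'\cdot c<0$. The $U$-translates of these curves cover a dense subset of $E$. Hence every effective divisor linearly equivalent to $E$ contains $E$, and therefore equals $E$.
\end{proof}

\begin{lemma}\label{swap}
Let $\sigma$ be an automorphism of $\T$ preserving $D$. Then either $\sigma$ preserves each $D_i^\pm$, or it exchanges $D_i^-$ and $D_i^+$ for all $i$. In the second case $\alpha=\beta$.
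\end{lemma}

\begin{proof}[Proof of Lemma \ref{swap}]
By Proposition \ref{structure}(B), two components of the same sign always meet, while $D_i^-\cap D_j^+=\emptyset$ if and only if $i+j\le r+1$. So $D_i^\pm$ misses exactly $r+1-i$ components, and $\sigma$ preserves each pair $\{D_i^-,D_i^+\}$. The components which miss $D_1^-$ are precisely the $D_j^+$. This gives the dichotomy.

Suppose that $\sigma$ exchanges the signs. By \eqref{relation}, $\sigma^*(H_k-H_{k-1})=H_{r-k}-H_{r-k+1}$, so the class $\delta=\sigma^*H_k-H_{r-k}$ does not depend on $k$. Since $\sigma^*$ fixes $K_\T$ and $D$, it fixes $\sum a_kH_k$ by \eqref{canonical}. Hence $n\delta=(\alpha-\beta)(H_0-H_r)$. Taking $k=r$ in the definition of $\delta$, we obtain
\begin{equation}\label{obstruction}
n\,\sigma^*H_r+(\alpha-\beta)H_r=(n+\alpha-\beta)H_0 .
\end{equation}
Assume that $\alpha>\beta$. If $\beta=0$, then $H_r=0$, and \eqref{obstruction} makes $H_0$ numerically trivial. This is false, because $\alpha>0$ and the map $\T\to\PP(W_0)$ varies with $Y$. If $\beta>0$, then $Z$ is not square, so the ratios of its maximal minors are not all constant. On the closure in $\T$ of $X^\circ\cap\{Y=0\}$, the map to $\PP(W_0)$ is therefore constant while the map to $\PP(W_r)$ is not. This closure contains a curve $c$ with $H_0\cdot c=0<H_r\cdot c$. As $\sigma^*H_r$ is nef, this contradicts \eqref{obstruction}.
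\end{proof}

\begin{proof}[Proof of Theorem \ref{roll}]
The homes are given by Lemma \ref{homes}, so it remains to prove (A), (B) and (C).

(A) If $n=2s$, take the involution $e_i\leftrightarrow e_{s+i}$. If $n=2p$, take $L\mapsto L^\perp$. By Section \ref{sec:normal}, each lifts to an involution of $\T$ which preserves $X^*$ and exchanges source and sink. Lemma \ref{swap} then gives the assertion.

(B) In our normalization $p=m=1$ and $n\ge3$. So $\T$ is the graph of the projection of $\PP^{n-1}$ from the point $\PP(V_2)$. The hyperplane $D_1^-=\PP(V_1)$ is moved by linear maps fixing that point. By Lemma \ref{rigid}, the exceptional divisor $D_1^+$ is the only rigid prime divisor, so every automorphism preserves it.

(C) Here $pm\ge2$ and $\alpha\neq\beta$, so Lemmas \ref{rigid} and \ref{swap} apply.
\end{proof}

\subsection{The automorphism group}
We finally recover the description of $\operatorname{Aut}\T$ in \cite{F1,F2}, outside the elementary case $pm=1$. Chow's theorem \cite{Ch} states that $\operatorname{Aut}G(p,n)$ is $PGL_n$, except when $n=2p\ge4$, in which case it is generated by $PGL_n$ and $L\mapsto L^\perp$.

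\begin{corollary}\label{aut}
Assume that $2p\le n\le 2s$ and $pm\ge2$. Let $e\in\{0,1,2\}$ count how many of the equalities $n=2s$ and $n=2p$ hold. Then $\operatorname{Aut}\T=(G/\{\text{scalars}\})\rtimes(\mathbb Z/2\mathbb Z)^e$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{aut}]
The involutions above normalize $G$, and they commute when both exist. By Lemmas \ref{rigid} and \ref{swap}, it suffices to determine the automorphisms $\sigma$ which preserve each $D_i^\pm$. The class $K_\T-R^*K_X$ is supported on $D$, so $\sigma$ fixes $R^*K_X$. It therefore descends to $X=\operatorname{Proj}\bigoplus_{j\ge0}H^0(\T,-jR^*K_X)$, where it preserves the two sets \eqref{images}.

If $\sigma$ is linear, it preserves $V_1$ and $V_2$, which are recovered from these sets as a span or an intersection. So it comes from $G$. Otherwise $n=2p$, and $\sigma$ takes $\{L\subset V_1\}$ to the set of planes containing a fixed non-zero subspace. This forces $s=p$. In that case the product of the two involutions is non-linear and preserves each $D_i^\pm$, and composing with it reduces to the linear case.
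\end{proof}

\end{document}
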